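\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[colorlinks,linktocpage]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand\BBC{{\mathbb C}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\CS{{\mathcal S}}
\newcommand\CD{{\mathcal D}}
\newcommand\CZ{{\mathcal Z}}
\newcommand\SA{{\mathscr A}}
\newcommand\Apl{A_{\mathrm{PL}}}
\newcommand\Hbar{\overline H}
\newcommand\res{\operatorname{res}}

\title[Rational homotopy type of Artin groups]{Invariants of reflection
arrangements and the rational homotopy type of Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose $(W,S)$ is a Coxeter system of finite rank and $X$ is its Salvetti
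complex, whose fundamental group is the Artin group of $(W,S)$. In this paper
we determine the rational homotopy type of $X$. The main result is an
explicit, finite dimensional, commutative model of $X$, assembled from the
invariants in the cohomology of the reflection arrangements of the finite
parabolic subgroups of $W$. It gives the rational cohomology ring and all
Massey products. We also settle whether the theorem of Kapovich and Millson
that Artin groups are $1$-formal extends to formality. It does not: there is a
counterexample with six generators, and Massey products of every order occur.
All Artin groups with labels in a given set are formal precisely when that set
does not contain both $2$ and an odd number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $(W,S)$ be a Coxeter system with $S$ finite. For distinct $s,t\in S$, the
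order $m(s,t)\in\{2,3,\dots,\infty\}$ of $st$ is called a \emph{label}. The
\emph{Artin group} of $(W,S)$ has generating set $S$ and a relation
$sts\dotsm=tst\dotsm$, with $m(s,t)$ factors on each side, for each finite
label. It is the fundamental group of the \emph{Salvetti complex} $X$, a finite
complex homotopy equivalent to the orbit space of the complement of the
complexified reflection arrangement of $W$.

The complex $X$ is aspherical in finite type \cite{deligne}, in FC type
\cite{charneydavis}, in affine type \cite{paolinisalvetti}, and, by a recent
preprint \cite{openai}, in general. Statements about $X$ are thus statements
about the Artin group. Our proofs do not use asphericity.

A subset $T\subseteq S$ is \emph{spherical} if $W_T=\langle T\rangle$ is
finite. Let $\CS$ be the set of spherical subsets. For $T\in\CS$, let
$M(\SA_T)$ be the complement of the complexified reflection arrangement $\SA_T$
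of $W_T$, and set
\[
  H(T)=H^*(M(\SA_T);\BBQ)^{W_T}.
\]

\subsection{}
By the \emph{rational homotopy type} of $X$ we mean the weak equivalence class
of Sullivan's algebra $\Apl(X)$ of polynomial forms. The space is \emph{formal}
if $\Apl(X)$ is weakly equivalent to its cohomology. Kapovich and Millson
\cite{kapovichmillson} proved that every Artin group is $1$-formal, which
determines the part of the rational homotopy type that is generated in degree
one. This leaves open what the rest of it is, and whether $X$ is formal.

The main results are (1) the construction, from the algebras $H(T)$, of a
finite dimensional model of $X$ for every $(W,S)$ (Theorem~\ref{thm:model}),
and (2) the determination of the sets of labels that force $X$ to be formal
(Theorem~\ref{thm:labels}). Formality fails for a group of FC type with six
generators. The failure occurs in $H^3$, the first degree not controlled by
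$1$-formality (Proposition~\ref{pro:massey}).

\subsection{Cohomology rings, formality, and prior work}
Formality is known in finite type from the logarithmic forms of Brieskorn
\cite{brieskorn}, in affine type from the purity theorem of Dupont
\cite{dupont}, and for right-angled groups from the work of Notbohm and Ray
\cite{notbohmray} (see also \cite{papadimasuciu}). For two-dimensional groups
it follows from \cite{kapovichmillson} and \cite{macinic}.

Cohomology \emph{groups} can be computed from the cochain complex in
\cite{salvetti,deconcinisalvetti}; see \cite{weinstein} for recent results on
the classical families. Products are harder to obtain. They have been computed
for groups of finite type by Landi \cite{landi}, and for families of even Artin
groups by Escart\'in Ferrer, Leoni, and Mart\'inez P\'erez \cite{elm}. We know
of no earlier description of the rational homotopy type of a general Artin
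group, and of no earlier example of a non-formal one. We do not obtain a
graph-theoretic criterion for the formality of an individual group.

\subsection{The role of the invariants}
The complex $X$ is the union of formal subcomplexes $X_T$, for $T\in\CS$, with
$H^*(X_T)=H(T)$. Brieskorn's forms are not compatible with the inclusions among
these subcomplexes. The point to be proved is that all the $X_T$ can
nevertheless be made formal simultaneously. The same strategy is used in the
right-angled case in \cite{notbohmray}, where the pieces are products.

The tool is the method with which Douglass, Pfeiffer, and R\"ohrle \cite{dpr}
compute $H(T)$. By the equivariant form of Brieskorn's Lemma, an invariant of
less than top degree is detected on proper parabolic subgroups, and contraction
with the Euler vector field then controls the top degree. Here the first fact
identifies the cohomology classes that arise in an induction on $T$. The second
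shows that, for irreducible $T$, the algebra $H(T)$ has no relations below the
top degree. Together they remove the obstruction carried by the top cell of
$X_T$.

\subsection{}
Background is collected in \S\ref{sec:pre}. The model is defined in
\S\ref{sec:model}, where the main theorem and its first consequences are
stated. The algebras $H(T)$ are described in \S\ref{sec:inv}, and the theorem
is proved in \S\ref{sec:proof}. Formality is treated in \S\ref{sec:formal} and
higher Massey products in \S\ref{sec:higher}.

\subsection{Conventions and notation}
We refer to \cite{fht} for rational homotopy theory and to \cite{orlikterao}
for arrangements. Coefficients are rational. A \emph{cdga} is a non-negatively
graded, commutative, differential graded $\BBQ$-algebra, and $\Lambda(\dots)$
denotes a free graded commutative algebra. A \emph{model} of a space is a cdga
joined to its algebra of polynomial forms by a chain of quasi-isomorphisms. The
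\emph{components} of $T\subseteq S$ are the components of its Coxeter graph,
and $T$ is \emph{irreducible} if it has exactly one.

\section{Preliminaries}\label{sec:pre}

\subsection{The Salvetti complex}\label{ssec:sal}
Order $W\times\CS$ by setting $(u,J)\le(v,T)$ when $J\subseteq T$ and $v^{-1}u$
lies in $W_T$ and is the shortest element of $v^{-1}uW_J$. We take $X$ to be
the quotient by $W$ of the nerve of this poset. For $R\subseteq S$, let $X_R$
be the same construction for $(W_R,R)$. The following facts are standard
\cite{salvetti,deconcinisalvetti,paris}.
\begin{enumerate}
\item Each $X_R$ is a simplicial subset of $X$. Moreover $X_R\cap
X_{R'}=X_{R\cap R'}$ and $X=\bigcup_{T\in\CS}X_T$.
\item If $R$ and $R'$ are disjoint and commute, then $X_{R\cup R'}=X_R\times
X_{R'}$, compatibly with inclusions.
\item There is a CW structure on $X$ with one cell $\epsilon_T$ of dimension
$|T|$ for each $T\in\CS$, and $X_R$ is the union of the cells with $T\subseteq
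R$. If $W_T(q)$ is the length generating function of $W_T$, then the
coefficient of $\epsilon_{T\setminus s}$ in the boundary of $\epsilon_T$ is,
up to sign, the value of the polynomial $W_T(q)/W_{T\setminus s}(q)$ at $q=-1$.
\item For $T\in\CS$, the nerve for $W_T$ is equivariantly homotopy equivalent
to $M(\SA_T)$. Hence $H^*(X_T)=H(T)$.
\end{enumerate}
Set $\dot X_T=\bigcup_{J\subsetneq T}X_J$, so that $X_T=\dot X_T\cup\epsilon_T$.

\subsection{Brieskorn's Lemma and restriction}\label{ssec:bries}
Suppose $T\in\CS$. The algebra $O=H^*(M(\SA_T))$ is generated by classes $h_r$
of degree one, indexed by the reflections $r\in W_T$. Brieskorn's Lemma states
that $O=\bigoplus_Y O_Y$. Here $Y$ runs over the intersections of hyperplanes,
and $O_Y$ is spanned by the products of generators whose hyperplanes are
independent and meet in $Y$. We have $wO_Y=O_{wY}$ and $O_YO_Z\subseteq
O_{Y\cap Z}$.

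The $h_r$ are dual to the meridians of the hyperplanes, and for $J\subseteq T$
the inclusion of nerves carries meridians to meridians. Therefore the map
$\res\colon H(T)\to H(J)$ induced by $X_J\subseteq X_T$ is given by
\[
  h_r\mapsto h_r\quad\text{if $r\in W_J$},\qquad h_r\mapsto 0\quad
  \text{otherwise}.
\]
In particular, it preserves the component in $O_Y$ when $Y$ is the fixed space
of $W_J$. Every intersection of codimension $k$ is conjugate to such a space
with $|J|=k$. Thus
\begin{equation}\label{eq:detect}
  H^k(T)\to\prod_{J\subsetneq T}H^k(J)\quad\text{is injective for $k<|T|$.}
\end{equation}

The space $X_T$ is formal. Over $\BBC$ this follows by taking invariants in
Brieskorn's algebra of logarithmic forms, and formality descends to $\BBQ$
\cite{halperinstasheff}.

\subsection{The Euler contraction}\label{ssec:euler}
Suppose $T\in\CS$ and $n=|T|\ge1$. There is a $W_T$-equivariant derivation
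$\partial$ of $O$, of degree $-1$, with $\partial h_r=1$ and $\partial^2=0$
(see \cite[\S2]{dpr}). Let $e\in H^1(T)$ be the average of the $h_r$, and let
$\Hbar(T)$ be the kernel of $\partial$ in $H(T)$. Since
$x=\partial(ex)+e\,\partial x$ for all $x$, we have
\begin{equation}\label{eq:euler}
  H(T)=\Lambda(e)\otimes\Hbar(T)\quad\text{as algebras},\qquad
  \Hbar^k(T)=0\quad\text{for $k\ge n$}.
\end{equation}

\begin{theorem}[{\cite{brieskorn}, \cite[\S5]{dpr}}]\label{thm:poin}
Suppose $T\in\CS$ is irreducible and $n=|T|$. Then the Poincar\'e polynomial of
$H(T)$ is given in Table~\ref{tab:1}.
\end{theorem}

\begin{table}[htb]
\caption{The three families of irreducible spherical subsets}\label{tab:1}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
Family&Type of $W_T$&Poincar\'e polynomial\\
\midrule
I&$A_n$, $D_n$ ($n$ odd), $E_6$, $I_2(m)$ ($m$ odd)&$1+t$\\
II&$D_n$ ($n$ even), $E_7$, $E_8$, $H_3$, $H_4$, $I_2(m)$ ($m$ even)
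  &$(1+t)(1+t^{n-1})$\\
III&$B_n$ ($n\ge3$), $F_4$&$(1+t)(1+t+\dots+t^{n-1})$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Diagrams}
Let $\CD\subseteq\CS$ be closed under taking subsets. A \emph{diagram} $P$ on
$\CD$ is a contravariant functor from $\CD$ to cdgas. Set $P(\dot
T)=\lim_{J\subsetneq T}P(J)$. Call $P$ \emph{flabby} if $P(T)\to P(\dot T)$ is
surjective for all $T\in\CD$. For example, $A(T)=\Apl(X_T)$ defines a flabby
diagram on $\CS$, with $A(\dot T)=\Apl(\dot X_T)$ and $\lim A=\Apl(X)$.

\begin{lemma}\label{lem:flabby}
\begin{enumerate}
\item A natural quasi-isomorphism between flabby diagrams on $\CD$ induces a
quasi-isomorphism of their limits.
\item If $P_1$ and $P_2$ are flabby diagrams on the subsets of disjoint sets
$T_1$ and $T_2$, then $J\mapsto P_1(J\cap T_1)\otimes P_2(J\cap T_2)$ is
flabby.
\end{enumerate}
\end{lemma}

\begin{proof}
If $T$ is maximal in $\CD$, there is an exact sequence
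\[
  0\to\lim_{\CD}P\to P(T)\oplus\lim_{\CD\setminus\{T\}}P\to P(\dot T)\to0,
\]
and (1) follows by induction on $|\CD|$. Choosing linear sections inductively
shows that $P$ is flabby if and only if there are decompositions of graded
vector spaces $P(T)=\bigoplus_{U\subseteq T}D(U)$ for which the structure maps
are the projections. This property passes to tensor products, proving (2).
\end{proof}

\section{A model of the Salvetti complex}\label{sec:model}

\subsection{}
For $U\subseteq S$, let $\Omega(U)=\Lambda(x_s,dx_s\mid s\in U)$ be the
algebra of polynomial forms on the cube $[0,1]^U$. Regard each $H(J)$ as a cdga
with zero differential. Define $E$ to be the cdga of all families
\[
  f_{J,U}\in\Omega(U\setminus J)\otimes H(J),\qquad J\subseteq U\in\CS,
\]
such that for all $s\in U\setminus J$,
\begin{equation}\label{eq:compat}
  f_{J,U}|_{x_s=0}=f_{J,U\setminus s}\qquad\text{and}\qquad
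  f_{J,U}|_{x_s=1}=(1\otimes\res)f_{J\cup s,U}.
\end{equation}
Let $E_q$ be the subcomplex of families with coefficients in the spaces
$H^q(J)$. We call $q$ the \emph{weight}.

Let $F_q\subseteq E_q$ consist of the families that have degree at most $q$ in
each variable, where $x_s^i$ and $x_s^{i-1}dx_s$ are both counted as having
degree $i$. Then
\[
  F=\bigoplus_{q\ge0}F_q
\]
is a finite dimensional sub-cdga of $E$. We have $F_0=\BBQ$, and $F_q$ lies in
cohomological degrees at least $q$.

\begin{theorem}\label{thm:model}
Suppose $(W,S)$ is a Coxeter system with $S$ finite. Then the diagrams
$T\mapsto\Apl(X_T)$ and $T\mapsto H(T)$ on $\CS$ are joined by a chain of
natural quasi-isomorphisms, and $F$ is a model of $X$.
\end{theorem}

The proof is given in \S\ref{sec:proof}. For $T\in\CS$, let $E(T)$ be the
algebra defined like $E$, using only the pairs with $U\subseteq T$. These
algebras form a diagram with limit $E$. Constant families define a natural map
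$H(T)\to E(T)$.

\begin{lemma}\label{lem:E}
The diagram $T\mapsto E(T)$ is flabby, and the maps $H(T)\to E(T)$ and $F\to E$
are quasi-isomorphisms.
\end{lemma}

\begin{proof}
The pairs $(J,U)$ index the cubes of the cubical complex
\[
  K=\{\,x\in[0,1]^S\mid\text{the support of $x$ is spherical}\,\}.
\]
In one variable, $\Omega=\BBQ(1-x)\oplus\BBQ x\oplus\Omega^\circ$, where
$\Omega^\circ$ is the complex of forms whose restrictions to both end points
vanish. Taking tensor powers, we see that a compatible family on the proper
faces of the cube $(J,U)$ extends to that cube. The extension is unique up to an
element of $(\Omega^\circ)^{\otimes(U\setminus J)}\otimes H(J)$. Extending one
cube at a time proves flabbiness.

Filter by the dimension of the cubes. The cohomology of $\Omega^\circ$ is
$\BBQ$ in degree one, so the first page of the spectral sequence is the complex
$C^p=\bigoplus_{|U\setminus J|=p}H(J)$, with differential
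\[
  (\delta c)(J,U)=\sum_{s\in U\setminus J}\pm\big(\res c(J\cup s,U)-
  c(J,U\setminus s)\big).
\]
For $E(T)$, filter this complex further by $|J|$. The piece indexed by $J$ is
the augmented cochain complex of the simplex $T\setminus J$ with coefficients
in $H(J)$, which is acyclic unless $J=T$. So $f\mapsto f_{T,T}$ is a
quasi-isomorphism $E(T)\to H(T)$, and the constant families are a section of
it.

For $q\ge1$, the argument above applies to $F_q$, with $\Omega^\circ$ replaced
by its part of degree at most $q$. This part has the same cohomology, so
$F_q\to E_q$ is a quasi-isomorphism. In weight zero, $C^*$ is the cellular
cochain complex of $K$. Since $K$ is star-shaped, $F_0\to E_0$ is a
quasi-isomorphism too.
\end{proof}

The lemma says that $T\mapsto E(T)$ is a multiplicative, flabby resolution of
$T\mapsto H(T)$. It therefore computes the derived limits, with their products,
and the theorem has the following consequence.

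\begin{corollary}
There is an isomorphism of graded algebras
\[
  H^*(X)\cong\bigoplus_{p,q}{\lim_{T\in\CS}}^{p}\,H^q(T),
\]
where the summand $(p,q)$ has degree $p+q$. All Massey products in $H^*(X)$ can
be computed in $F$.
\end{corollary}

\begin{corollary}
The rational homotopy type of $X$ is unchanged if a finite label $m\ge6$ is
replaced by another finite label $m'\ge6$ with the same parity.
\end{corollary}

\begin{proof}
A pair $\{s,t\}$ with such a label is a component of every spherical subset
that contains it, so $\CS$ is unchanged. For even $m$, the algebra $H(\{s,t\})$
is exterior on two generators, which restrict to $(h_s,0)$ and $(0,h_t)$. For
odd $m$, it is exterior on one generator, which restricts to $(h_s,h_t)$. Hence
the diagram $H$ is unchanged.
\end{proof}

\subsection{}
Dimca and Papadima \cite[Thm.~C]{dimcapapadima} prove the following. Suppose a
finite connected complex has a finite dimensional, connected, rational model
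with a weight grading that is positive in degree one. Then the components of
its rank one jump loci through the trivial character are subtori. The model $F$
satisfies these hypotheses.

\begin{corollary}
For all $i$ and $r$, every irreducible component of
\[
  \{\,\rho\colon\pi_1(X)\to\BBC^\times\mid\dim H_i(X;\BBC_\rho)\ge r\,\}
\]
that contains the trivial character is an algebraic subtorus.
\end{corollary}

\section{The algebra of invariants of an irreducible group}\label{sec:inv}

Throughout this section $T\in\CS$ is irreducible and $n=|T|\ge2$. In type $B$,
the next proposition is an unstable, rational form of a result of Fuks
\cite{fuks}. We give a direct proof.

\begin{proposition}\label{pro:ring}
The algebra $\Hbar(T)$ is the quotient of a free graded commutative algebra by
its elements of degree at least $n$. The free algebra is $\BBQ$ in family I. It
is $\Lambda(\beta)$, with $\deg\beta=n-1$, in family II. It is $\Lambda(u,c)$,
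with $\deg u=1$ and $\deg c=2$, in family III.
\end{proposition}

\begin{proof}
Families I and II follow from Theorem~\ref{thm:poin} and \eqref{eq:euler}.

In family III there are two classes of reflections. Let $a,b\in H^1(T)$ be the
corresponding sums of generators. Let $y\in H^2(T)$ be the sum of the
components of $ba$ in the spaces $O_Y$ with $Y$ of type $B_2$. We show that
$a$, $b$, and $y$ generate $H(T)$. This suffices, because then $\Hbar(T)\cong
H(T)/(e)$ is a quotient of $\Lambda(u,c)$, and both algebras have dimension one
in each degree less than $n$. Since $H^n(T)=eH^{n-1}(T)$, only degrees less
than $n$ need to be considered.

\emph{Type $B_n$.} Write $h_i$ and $h_{ij}^\pm$ for the generators belonging to
the hyperplanes $z_i=0$ and $z_i=\pm z_j$. Then
\[
  a=\sum_{i<j}(h_{ij}^++h_{ij}^-),\qquad b=\sum_ih_i,\qquad
  y=\sum_{i<j}(h_i+h_j)(h_{ij}^++h_{ij}^-).
\]
Restrict to the torus $\{z\mid |z_i|=i\text{ for all }i\}$, whose cohomology is
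$\Lambda(\theta_1,\dots,\theta_n)$. The class $h_i$ restricts to $\theta_i$,
and $h_{ij}^\pm$ restricts to $\theta_j$ for $i<j$. Thus $b$ and $y$ restrict
to $\sigma_1$ and $2\sigma_2$, where
$\sigma_k=\sum_{i_1<\dots<i_k}\theta_{i_1}\dotsm\theta_{i_k}$. Counting
shuffles with signs gives $\sigma_2^j=j!\,\sigma_{2j}$ and
$\sigma_1\sigma_{2j}=\sigma_{2j+1}$. Hence, for $k\le n$, the monomial $y_k$ of
degree $k$ in $b$ and $y$ is not zero.

The components of $y_k$ belong to the coordinate subspaces of codimension $k$.
By invariance, all of these components are non-zero. For $1\le k\le n-1$, let
$Y$ be defined by $z_1=\dots=z_{k-1}=0$ and $z_k=z_{k+1}$. The $Y$-component of
$y_k$ is zero. The $Y$-component of $ay_{k-1}$ is $h^+_{k,k+1}$ times a
non-zero class in the first $k-1$ coordinates, so it is not zero. Therefore
$y_k$ and $ay_{k-1}$ form a basis of the two-dimensional space $H^k(T)$.

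\emph{Type $F_4$.} Let $J\subset T$ be either of the two subsets of type $B_3$,
and denote restriction to $J$ by a subscript. By the case just treated, $y_J$
and $a_Jb_J$ are linearly independent. Hence $y$ and $ab$ span $H^2(T)$.

Suppose $\ell=\lambda a+\mu b$ and $\ell y=0$. Applying the contraction of
$W_J$ to $\ell_Jy_J$ gives
\[
  (\partial\ell_J)\,y_J=\ell_J\,\partial y_J\in\BBQ\,a_Jb_J,
\]
so $\partial\ell_J=0$. For the two choices of $J$, this says that
$6\lambda+3\mu=0$ and $3\lambda+6\mu=0$. Thus $\ell=0$, and $ay$ and $by$ form
a basis of $H^3(T)$.
\end{proof}

\subsection{A Sullivan model of $H(T)$}\label{ssec:N}
Define a Sullivan algebra $N_0$ as follows, where $u$, $c$, and $\beta$ are
closed.
\begin{itemize}
\item In family I, $N_0=\BBQ$, and in family II, $N_0=\Lambda(\beta)$.
\item In family III with $n=2k$, $N_0=\Lambda(u,c,v)$ and $dv=c^k$.
\item In family III with $n=2k+1$, $N_0=\Lambda(u,c,v_1,v_2,\dots)$ and
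$dv_j=uv_{j-1}$, where $v_0=c^k$.
\end{itemize}
The generators $v$ and $v_j$ have degree $n-1$. Sending those generators to
zero defines a map $N_0\to\Hbar(T)$. By Proposition~\ref{pro:ring} it is an
isomorphism on cohomology in degrees less than $n$, and by inspection
$H^n(N_0)=0$. So it extends to a quasi-isomorphism after adjoining generators
of degree at least $n$. Tensoring with $\Lambda(e)$, we obtain a Sullivan model
$N\to H(T)$.

In the last case $H^{n-1}(T)$ is spanned by $c^k$ and $euc^{k-1}$, and
therefore
\begin{equation}\label{eq:ann}
  u\,H^{n-1}(T)=0 .
\end{equation}

\begin{lemma}\label{lem:top}
\begin{enumerate}
\item The map $H^k(T)\to H^k(\dot X_T)$ is injective for $k<n$.
\item In families II and III, $H^n(X_T,\dot X_T)\to H^n(T)$ is an isomorphism.
\item If $H^k(T)\ne0$, then $H^k(\dot X_T)\to\prod_{J\subsetneq T}H^k(J)$ is
injective.
\end{enumerate}
\end{lemma}

\begin{proof}
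The cohomology of the pair $(X_T,\dot X_T)$ is $\BBQ$ in degree $n$, and
$H^n(\dot X_T)=0$. This gives (1). In families II and III we have
$H^n(T)\ne0$. This gives (2) and shows that the maps in (1) are bijective, so
(3) follows from \eqref{eq:detect}. In family I only $k\le1$ occurs in (3), and
the $1$-skeleton of $\dot X_T$ is the union of the circles $X_{\{s\}}$.
\end{proof}

\section{Proof of Theorem \ref{thm:model}}\label{sec:proof}

We first prove the lifting property needed for irreducible subsets, and then
carry out the induction.

\subsection{}\label{ssec:B}
Suppose $T\in\CS$ is irreducible, $n=|T|\ge2$, and $C\to A(\dot T)$ is a
quasi-isomorphism of cdgas. Set
\[
  B=C\times_{A(\dot T)}A(T).
\]
The projection $p\colon B\to C$ is surjective, and the cohomology of its kernel
is $H^*(X_T,\dot X_T)$. The other projection is a quasi-isomorphism. We use it
to identify $H^*(B)$ with $H(T)$. Let $N$ be as in \ref{ssec:N}.

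\begin{proposition}\label{pro:lift}
Suppose $g\colon N\to C$ induces the same map $H(T)\to H^*(C)$ as $p$. Then
there is a map of cdgas $\tilde g\colon N\to B$ that satisfies $p\tilde g=g$
and induces the identity of $H(T)$.
\end{proposition}

\begin{proof}
We lift one generator $x$ at a time. Suppose $\tilde g(dx)$ is defined, and
choose $x'\in B$ with $p(x')=g(x)$. Then $dx'-\tilde g(dx)$ is a cocycle in
$\ker p$, and $x$ can be lifted if its class there is zero. This is automatic
unless $\deg x=n-1$.

If $x$ is closed, the obstruction is the image of $[g(x)]$ under the connecting
homomorphism. It vanishes because $[g(x)]$ lies in the image of $H^*(B)$. Thus
$e$, and $\beta$ or $u$ and $c$ when present, can be lifted. By
Lemma~\ref{lem:top}(1), the lifts represent the classes with the same names.
These classes generate $H(T)$, so any extension of the lift to $N$ induces the
identity.

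It remains to treat the generators $v$ and $v_j$ in family III. By
Lemma~\ref{lem:top}(2), it is enough to show that $\tilde g(dx)$ is exact in
$B$. We denote lifts by a tilde. If $n=2k$, then $\tilde c^k$ is exact, because
$c^k=0$ in $H(T)$.

Suppose $n=2k+1$, and that $\tilde v_0=\tilde c^k,\tilde v_1,\dots,\tilde
v_{j-1}$ have been found. We must show that $z=\tilde u\tilde v_{j-1}$ is
exact. Give $B\otimes\BBQ[t]/(t^{j+1})$ the twisted differential $d-t\tilde u$,
where $t$ has degree zero. Then
\[
  (d-t\tilde u)\sum_{i=0}^{j-1}t^i\tilde v_i=-t^jz,
\]
so $t^jz$ is a boundary.

Since $X_T$ is formal, there are quasi-isomorphisms $B\leftarrow N\to H(T)$
that induce the identity. The first sends $u$ to $\tilde u+df$ for some $f\in
B^0$. Multiplication by $\exp(tf)$ carries $d-t\tilde u$ to $d-t(\tilde u+df)$
and fixes $t^jB$ pointwise. Filtering by powers of $t$, we see that both
quasi-isomorphisms induce quasi-isomorphisms of twisted complexes. Consequently
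$t^j[z]$ is a boundary in $H(T)\otimes\BBQ[t]/(t^{j+1})$ with differential
$-tu$. By \eqref{eq:ann}, this complex has no non-zero boundaries in degree
$n$. Hence $[z]=0$.
\end{proof}

\subsection{The induction}\label{ssec:ind}
Suppose $T\in\CS$ has components $T_1,\dots,T_r$. The projections $X_T\to
X_{T_i}$ give a quasi-isomorphism $\bigotimes_iA(T_i)\to A(T)$. Similarly,
$f\mapsto(f_{J\cap T_i,U\cap T_i})_{J,U}$ defines maps $E(T_i)\to E(T)$, whose
product is a quasi-isomorphism by Lemma~\ref{lem:E}. These product maps commute
with restriction to subsets.

By induction on $|T|$ we construct a diagram $P$, and natural maps
$\varphi_T\colon P(T)\to E(T)$ and $\psi_T\colon P(T)\to A(T)$, with the
following properties.
\begin{enumerate}
\item The map $P(T)\to P(\dot T)$ is surjective.
\item The maps $\varphi_T$ and $\psi_T$ induce the same isomorphism
$H^*(P(T))\to H(T)$.
\item We have $P(T)=\bigotimes_iP(T_i)$. The restriction maps, $\varphi_T$, and
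$\psi_T$ are the products of the corresponding maps for the components.
\end{enumerate}
Set $P(\emptyset)=\BBQ$. If $T$ is reducible, use (3) as the definition. Then
(1) holds by Lemma~\ref{lem:flabby}(2), and (2) holds by the K\"unneth theorem.

\subsection{The irreducible step}
Now suppose $T$ is irreducible, and set $C=P(\dot T)$. By
Lemma~\ref{lem:flabby}(1), the maps $C\to E(\dot T)$ and $C\to A(\dot T)$ are
quasi-isomorphisms. Define
\[
  B'=C\times_{E(\dot T)}E(T)\qquad\text{and}\qquad B=C\times_{A(\dot T)}A(T).
\]
Both algebras surject onto $C$. They map quasi-isomorphically to $E(T)$ and
$A(T)$, respectively.

Let $N$ be as in \ref{ssec:N} if $|T|\ge2$, and let $N=\Lambda(e)$ if $|T|=1$.
By Sullivan's lifting lemma, $N\to H(T)\to E(T)$ lifts up to homotopy to a
quasi-isomorphism $N\to B'$. Let $g\colon N\to C$ be its composite with the
projection. We claim that $g$ lifts to a map $N\to B$ that induces the identity
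of $H(T)$.

If $|T|=1$, then $C=\BBQ$ and we may send $e$ to any cocycle that represents
it. Suppose $|T|\ge2$ and $x\in H^k(T)$. For $J\subsetneq T$, consider the
images of $g_*(x)$ and $p_*(x)$ in $H^*(P(J))$. The map $\varphi_J$ sends the
first to $\res x$, and $\psi_J$ sends the second to $\res x$. So the two images
are equal, by \ref{ssec:ind}(2). Lemma~\ref{lem:top}(3) now gives
$g_*(x)=p_*(x)$, and the claim follows from Proposition~\ref{pro:lift}.

We thus have a map $N\to B'\times_CB$. Factor it as a quasi-isomorphism $N\to
P(T)$ followed by a surjection. The composite maps from $P(T)$ to $C$, $E(T)$,
and $A(T)$ define the restriction maps, $\varphi_T$, and $\psi_T$. They are
natural and satisfy (1) and (2). This completes the induction.

\subsection{}
We have constructed natural quasi-isomorphisms
\[
  H(T)\longrightarrow E(T)\longleftarrow P(T)\longrightarrow\Apl(X_T).
\]
The last three diagrams are flabby. By Lemmas~\ref{lem:flabby} and~\ref{lem:E},
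the maps
\[
  F\longrightarrow E\longleftarrow\lim P\longrightarrow\Apl(X)
\]
are quasi-isomorphisms. Theorem~\ref{thm:model} is proved.\qed

\section{Application: Formality}\label{sec:formal}

\begin{theorem}\label{thm:labels}
Suppose $L\subseteq\{2,3,\dots,\infty\}$. Then the following are equivalent.
\begin{enumerate}
\item The complex $X$ is formal for every Coxeter system of finite rank whose
labels lie in $L$.
\item The set $L$ does not contain both $2$ and an odd integer.
\end{enumerate}
\end{theorem}

We first derive (1) from (2). The converse follows from
Proposition~\ref{pro:massey} below.

\subsection{Formal cases}
Suppose no label is odd. Then the components of spherical subsets have type
$A_1$, or type $I_2(m)$ with $m$ even. So $H(T)=\Lambda(a_s\mid s\in T)$, where
$a_s$ is the sum of the $h_r$ with $r$ conjugate to $s$ in $W_T$. Restriction
to $J$ kills the $a_s$ with $s\notin J$ and fixes the others. This diagram is
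flabby, so $\lim H\to E$ is a quasi-isomorphism. Since $\lim H$ has zero
differential, $X$ is formal.

Suppose no label is equal to $2$. Then spherical subsets have at most two
elements. Hence $F=\BBQ\oplus F_1\oplus F_2$, and $H^*(F)$ vanishes above
degree two. Let $Z_1\subseteq F_1$ be a graded space of cocycles that maps
isomorphically to $H^*(F_1)$. Then $\BBQ\oplus Z_1\oplus F_2$ is a sub-cdga
quasi-isomorphic to $F$. The complex $F_2$ starts in degree two, so its
cohomology is its space $Z_2$ of cocycles of degree two. Any graded projection
$F_2\to Z_2$ gives a quasi-isomorphism of cdgas
\[
  \BBQ\oplus Z_1\oplus F_2\to\BBQ\oplus Z_1\oplus Z_2=H^*(F).
\]
Thus $X$ is formal.

\subsection{Two Coxeter systems}\label{ssec:ex}
Fix an odd integer $m\ge3$. Let $S=R\amalg\{s_1,s_2,s_3,s_4\}\amalg R'$, with
\[
  m(s_1,s_2)=m(s_2,s_3)=m(s_3,s_4)=m(s_4,s_1)=m.
\]
We consider two choices for the remaining data. In both, all labels not
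mentioned are equal to $2$.
\begin{itemize}
\item[(a)] $R=\{r\}$, $R'=\{r'\}$, and
$m(r,s_1)=m(r',s_3)=m(s_1,s_3)=m(s_2,s_4)=\infty$.
\item[(b)] $|R|=|R'|=3$. Any two elements of $R\cup\{s_1\}$ have label $m$, as
do any two elements of $R'\cup\{s_3\}$.
\end{itemize}
In (a), every subset with no infinite label is spherical, so the Artin group
has FC type. In (b), the only labels are $2$ and $m$.

\begin{proposition}\label{pro:massey}
In both cases $H^*(X)$ contains a triple Massey product that does not contain
zero, so $X$ is not formal. The product lies in $H^3(X)$ in case (a) and in
$H^5(X)$ in case (b).
\end{proposition}

\begin{proof}
We use the cellular chains in \ref{ssec:sal}(3). The boundary of
$\epsilon_{\{s,t\}}$ is $\pm(\epsilon_s-\epsilon_t)$ if $m(s,t)$ is odd, and is
zero if $m(s,t)$ is even. In the odd case the dual cochain
$\epsilon^*_{\{s,t\}}$ is a cocycle. Indeed, $W_{\{s,t\}}(q)$ has a simple zero
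at $q=-1$, whereas every finite Coxeter group of rank three has at least two
even degrees.

Let $I=R$ in case (a), and let $I$ be a two-element subset of $R$ in case (b).
Then $\epsilon_I^*$ is a cocycle, whose class we denote by $\alpha$. There is a
cycle $z$ in $X_R$ with $\alpha(z)=1$, namely $\epsilon_r$ in (a) and a signed
sum of the three $2$-cells in (b). Define $I'$, $\alpha'$, and $z'$ in the same
way using $R'$.

Let $\gamma$ be the class of $\epsilon^*_{\{s_1,s_2\}}$. The coboundary of
$\epsilon^*_{s_2}$ shows that $\gamma$ is also the class of
$\pm\epsilon^*_{\{s_2,s_3\}}$. Set $y=\epsilon_{s_2}-\epsilon_{s_4}$. For
$i=1,3$, let $y_i$ be the combination of $\epsilon_{\{s_i,s_2\}}$ and
$\epsilon_{\{s_i,s_4\}}$ with boundary $y$. Then $\gamma(y_1-y_3)=\pm1$.

Represent $\alpha$ by a closed polynomial form $\omega$ that vanishes on every
$X_T$ with $I\not\subseteq T$. Choose $\omega'$ similarly for $\alpha'$. For
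$i=1,3$, represent $\gamma$ by a closed form $\eta_i$ that vanishes on
$X_{S\setminus s_i}$, and write $\eta_1-\eta_3=d\xi$. Neither $I\cup\{s_1\}$
nor $I'\cup\{s_3\}$ is spherical. Therefore
\[
  \omega\eta_1=0,\qquad\eta_3\omega'=0,\qquad\eta_1\omega'=d(\xi\omega').
\]
Thus $\langle\alpha,\gamma,\alpha'\rangle$ is defined and contains
$\pm[\omega\xi\omega']$.

We evaluate this class on the cycle $Z=z\times y\times z'$ in
\[
  X_{S\setminus\{s_1,s_3\}}=X_R\times X_{\{s_2,s_4\}}\times X_{R'}.
\]
On this subcomplex $\xi$ is closed, and $\alpha$ and $\alpha'$ are pulled back
from the first and last factors. So the value is $\pm\int_y\xi$. Since $\eta_3$
vanishes on $y_1$ and $\eta_1$ vanishes on $y_3$, Stokes' theorem gives
\[
  \int_y\xi=\int_{y_1}(\eta_1-\eta_3)=\int_{y_1-y_3}\eta_1=\pm1.
\]

Finally, the indeterminacy of the product lies in $\alpha
H^*(X)+H^*(X)\alpha'$. The value of $\alpha\zeta$ on $Z$ is $\pm\zeta(y\times
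z')$. This is zero, because $\{s_1,s_2,s_4\}$ commutes with $R'$, and so
$y\times z'$ bounds $y_1\times z'$ in $X$. In the same way, $z\times y$ bounds
$\pm z\times y_3$, so $\zeta\alpha'$ vanishes on $Z$. Hence every element of
$\langle\alpha,\gamma,\alpha'\rangle$ is non-zero on $Z$.
\end{proof}

Case (b) of the proposition completes the proof of Theorem~\ref{thm:labels}.

\section{Application: Massey products of every order}\label{sec:higher}

\subsection{}
Suppose $\Delta$ is a simplicial complex with vertices $1,\dots,k$ and $(Y,Y')$
is a CW pair. Set
\[
  (Y,Y')^\Delta=\bigcup_{\sigma\in\Delta}\ \prod_{i\in\sigma}Y\times
  \prod_{i\notin\sigma}Y'\subseteq Y^k.
\]
The space $\CZ_\Delta=(D^2,S^1)^\Delta$ is the \emph{moment-angle complex} of
$\Delta$. Non-trivial Massey products in such spaces were found by Baskakov
\cite{baskakov} and studied by Denham and Suciu \cite{denhamsuciu}.
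Limonchenko \cite{limonchenko} proved that for every $j\ge3$ there is a flag
complex $\Delta$ such that $H^*(\CZ_\Delta)$ has a $j$-fold Massey product that
is defined and does not contain zero.

\begin{theorem}
Suppose $\Delta$ is a flag complex with $k$ vertices. Then there is a Coxeter
system of FC type and rank $3k$, and a homology equivalence $X\to\widehat X$,
such that $\CZ_\Delta$ is a homotopy retract of $\widehat X$. Consequently, for
every $j\ge3$, some Artin group of FC type has a non-trivial $j$-fold Massey
product in its rational cohomology.
\end{theorem}

\begin{proof}
Let $S=\{a_i,b_i,c_i\mid1\le i\le k\}$. Set $m(a_i,b_i)=m(b_i,c_i)=3$ and
$m(a_i,c_i)=\infty$. Set $m(b_i,b_l)=\infty$ when $\{i,l\}\notin\Delta$, and
let all other labels be $2$. A subset with no infinite label has components of
type $A_1$ or $A_2$, so the system has FC type. Since $\Delta$ is flag,
$X=(Y,Y')^\Delta$, where $Y=X_{\{a_1,b_1,c_1\}}$ and $Y'=X_{\{a_1,c_1\}}=
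S^1\vee S^1$.

The map $Y\to S^1$ of degree one on each generator is a homology equivalence.
Let $\widehat Y$ be the mapping cylinder of its restriction to $Y'$. There is a
map $(Y,Y')\to(\widehat Y,Y')$ that is the identity on $Y'$ and a homology
equivalence on $Y$. By the K\"unneth and Mayer--Vietoris theorems, it induces a
homology equivalence $X\to\widehat X=(\widehat Y,Y')^\Delta$.

The loop $a_1c_1^{-1}$ in $Y'$ is null-homotopic in $\widehat Y$, so it extends
to a map $(D^2,S^1)\to(\widehat Y,Y')$. The map $Y'\to S^1$ that collapses the
circle $c_1$ extends to a map $(\widehat Y,Y')\to(D^2,S^1)$. The composite has
degree one on $S^1$, and is therefore homotopic to the identity as a map of
pairs. Hence $\CZ_\Delta$ is a homotopy retract of $\widehat X$.

A defining system for a Massey product on $\CZ_\Delta$ pulls back to $\widehat
X$. Conversely, every defining system for the pulled back classes restricts to
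one for the original classes. So a product that does not contain zero gives
such a product in $H^*(\widehat X)\cong H^*(X)$. The last assertion now follows
from Limonchenko's theorem.
\end{proof}

\end{document}
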